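\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calQ}{{\cal Q}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\calZ}{{\cal Z}}
\allowdisplaybreaks

\begin{document}
\title{Exact Correct--Decoding Exponents of a\\ Computationally Bounded Wiretapper}
\author{Claude}
\date{Autonomous unpublished manuscript}
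\maketitle

\begin{abstract}
We study the probability of correct decoding, $P_c$, of a wiretapper whose
effort is sub--exponential in the block length, for an arbitrary pair of
finite--alphabet memoryless channels. In the first model, all parties can
query a public random oracle, such as a random codebook or an ideal hash
function. With no unproven assumptions, we find the largest typical exponent
of $P_c$, over all schemes, at every rate below capacity. Two single--letter
representations are given. The exponent can exceed the Csisz\'ar--K\"orner
equivocation by an arbitrarily large factor, yet it vanishes exactly when the
secrecy capacity does. In the second model, the encoder and decoder are
arbitrary efficient circuits, and a forward public channel is available.
Assuming sub--exponentially secure indistinguishability obfuscation and a
strong exponential time hypothesis, we find the largest exponent of the
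average of $P_c$. It is determined by the divergence between the main channel
and its best imitation by the wiretapper.

\medskip\noindent
{\bf Index Terms:} Wiretap channel, correct--decoding exponent, equivocation,
random oracle, computational secrecy.
\end{abstract}

\section{Introduction}

Wyner \cite{Wyner75} showed that channel noise can take the place of a secret
key, and he found the trade--off between rate and equivocation when the
wiretapper sees a degraded copy of the legitimate output. Csisz\'ar and
K\"orner \cite{CK78} solved the problem for general channels. In their
solution, some secrecy is possible unless the wiretap channel is less noisy
than the main channel. Later refinements include efficient codes with semantic
security \cite{BTV12}, exact random coding exponents of the leakage
\cite{PTM17}, and bounds at finite block length \cite{YSP19}.

Another line of work measures secrecy by the exponential decay of the
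wiretapper's probability of correct decoding, $P_c$. Merhav proposed this
criterion in \cite{Me03} (see also Chan \cite{Chan08}), and in \cite{Me14} he
calculated the exact exponent for Wyner's ensemble of codes. That calculation
concerns one ensemble, and a wiretapper who scans an exponentially large
codebook. A designer would like to know the best exponent over all codes,
against a wiretapper who cannot afford such a scan.

Computational limits are known to matter. Ishai, Korb, Lou and Sahai
\cite{IKLS22} used ideal program obfuscation to obtain secrecy against
polynomial--time wiretappers whenever the main channel is not a degraded
version of the wiretap channel. This includes channels of zero secrecy
capacity. Ishai, Jain, Lou, Sahai and Zhandry \cite{IJLSZ23} based the
binary--input case on indistinguishability obfuscation. These results make the
wiretapper's advantage negligible, but they do not determine its exponent.
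Nor do they say what can be done with ordinary tools, like random codebooks and
hash functions.

In this paper, we determine optimal exponents in both settings. Our main
result, Theorem 1, concerns schemes built on a public random oracle, and it is
unconditional. It is the counterpart of the Csisz\'ar--K\"orner
rate--equivocation formula for a wiretapper who reads sub--exponentially many
entries of the oracle. The single difference of mutual informations in
\cite{CK78} is replaced by the sum of the {\it positive parts} of such
differences, along a chain of auxiliary random variables. Thus, a random oracle
can enlarge a positive exponent, but it cannot make a zero exponent positive.
Theorem 2, which rests on complexity assumptions and uses a forward public
channel, gives the exact optimal exponent when all efficient schemes are
allowed. It shows that the second limitation is specific to random oracles.

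The main difficulty is in the converse part of Theorem 1. The queries of the
wiretapper depend on its own channel noise, and once we condition on them, the
channel is no longer memoryless. We avoid this by defining a process of
queries that does not depend on the noise, but is steered by a few hints, and
by bounding the cost of guessing the hints. Between hints, we use the
method of learning likely queries, due to Impagliazzo and Rudich \cite{IR89}
and Barak and Mahmoody \cite{BM09}. Our way of limiting the number of hints
resembles the counting of hard queries by Roth and Roughgarden \cite{RR10}.

The outline is as follows. Section 2 fixes the notation and the model.
Section 3 states and discusses the main theorem, and Section 4 proves it.
Section 5 treats general efficient schemes.

\section{Notation Conventions, Preliminaries and Problem Formulation}

\subsection{Notation Conventions}

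Capital letters denote random variables, lower case letters denote their
values, and channel input and output vectors are in bold face. We write $U^k$
for $(U_1,\ldots,U_k)$ and $Z_i^n$ for $(Z_i,\ldots,Z_n)$. Expectation is
denoted by $\bE$, the indicator function by $\calI$, and $\max\{t,0\}$ by
$[t]_+$. Information is measured in nats, and $h(\cdot)$ is the binary entropy
function. A subscript, as in $I_P(X;Y)$, indicates the distribution of $X$,
and $D(\cdot\|\cdot|P)$ is the divergence between two channels, averaged over
an input drawn by $P$.

\subsection{Preliminaries and Problem Formulation}

The main channel $P_{Y|X}$ and the wiretap channel $P_{Z|X}$ are memoryless,
with finite alphabets $\calX$, $\calY$ and $\calZ$. No relation between them is
assumed. The capacity of the main channel is $C$, and the secrecy capacity is
$C_s$. The wiretap channel is {\it less noisy} if $I(U;Z)\ge I(U;Y)$ for every
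Markov chain $U\to X\to(Y,Z)$. This is equivalent to $C_s=0$ \cite{CK78}.

A {\it random oracle} is a finite family $G=\{G(a)\}$ of independent,
finite--valued random variables, called {\it entries}. Their number and their
distributions are up to the designer. Reading one entry is a {\it query}.
A {\it scheme of rate $R$} consists of the following, for every $n$.
\begin{itemize}
\item A message $W$, uniform over $M=e^{nR+o(n)}$ values, and a random oracle
$G$, independent of $W$.
\item A randomized encoder that maps $W$ to $\bX\in\calX^n$, and a decoder
that estimates $W$ from $\bY$. Each makes at most $q=e^{o(n)}$ adaptive queries.
\end{itemize}
We require that the average error probability, $P_e$, tend to zero. A {\it
wiretapper} is a randomized algorithm that observes $\bZ$, makes $e^{o(n)}$
adaptive queries to the same oracle, and outputs $\hat W$. It is chosen after
the scheme, so it may make many more than $q$ queries. As usual in this model
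\cite{IR89}, only queries are counted. No secret is shared in advance.

Let $P_c=\Pr\{\hat W=W|W,\bZ,G\}$, a probability over the wiretapper's own
randomness, and let $\overline{P_c}=\bE P_c$. The optimal {\it typical
correct--decoding exponent} is
\begin{equation}
E(R)\dfn\sup_{\rm schemes}~\inf_{\rm wiretappers}~
\liminf_{n\to\infty}\frac{\bE\{-\ln P_c\}}{n}.
\end{equation}
There are two reasons for this definition. First, with unlimited queries, the
minimum of $\bE\{-\ln P_c\}$ is $H(W|\bZ,G)$, attained by sampling from the
posterior. So $E(R)$ is the equivocation rate of a bounded wiretapper, in the
spirit of the sampling hardness of \cite{VZ12}. Secondly, $E(R)$ is also the
best exponent of $\overline{P_c}$ when an event of vanishing probability may be
discarded (see Subsection 4.4).

\section{The Correct--Decoding Exponent with a Random Oracle}

For a distribution $P$ on $\calX$, let $g(P)=I_P(X;Y)-I_P(X;Z)$. The following
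theorem is proved in Section 4.

\begin{theorem}
For every pair of channels and every $0<R<C$,
\begin{equation}
\label{main}
E(R)=\min\Big\{R,~\sup_{\{P:~I_P(X;Y)\ge R\}}\Phi(P)\Big\},
\end{equation}
where
\begin{equation}
\label{rep1}
\Phi(P)\dfn\sup\sum_{k=1}^r\big[I(U_k;Y|U^{k-1})-I(U_k;Z|U^{k-1})\big]_+,
\end{equation}
the supremum being over all $r$ and all finite--valued $U^r$ such that
$U^r\to X\to(Y,Z)$ and $X\sim P$. Equivalently,
\begin{equation}
\label{rep2}
\Phi(P)=\min\{\Psi(P):~\Psi\ge0,~\mbox{$\Psi$ and $\Psi-g$ are both concave}\},
\end{equation}
where $\Psi$ ranges over functions on the simplex of input distributions.
The value (\ref{main}) is approached by polynomial--time encoders and
decoders, with an oracle of fair bits.
\end{theorem}

For comparison, the largest equivocation rate of an unlimited wiretapper is
\cite{CK78}
\begin{equation}
\label{ck}
\min\Big\{R,~\max_{\{U_1\to U_2\to X:~I(U_2;Y)\ge R\}}
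[I(U_2;Y|U_1)-I(U_2;Z|U_1)]\Big\},
\end{equation}
which contains just one term of (\ref{rep1}). To understand the difference,
think of $U_1,\ldots,U_r$ as the layers of a superposition code. The wiretapper
has a deficit of information on some layers and a surplus on others. With an
exhaustive search, a later surplus makes up for an earlier deficit, because it
serves to reject wrong guesses. Without such a search, the deficits add up.

Eq.\ (\ref{rep2}) says that $\Phi$ gives the smallest way to write $g$ as a
difference of concave functions. Two extreme cases follow. If the main channel
is less noisy, as in the degraded model of \cite{Wyner75} and \cite{Me14}, then
$g$ is concave \cite{vD97} and $\Phi=g$. In this case, (\ref{main}) and
(\ref{ck}) coincide. If the wiretap channel is less noisy, then $\Phi\equiv0$.
In every other case, $\Phi$ is not identically zero, and being concave, it is
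positive in the interior of the simplex. Hence, $E(R)>0$ if and only if
$C_s>0$. For efficient schemes, the proof gives a quantitative statement.

\begin{corollary}
Let $C_s=0$. For every scheme with $q$ polynomial in $n$, there is a wiretapper
that makes $\exp\{O(n^{3/4}\ln n)\}$ queries and achieves
$\overline{P_c}\ge\exp\{-O(n^{3/4}\ln^{3/2}n)\}$. This holds at all rates, even
if the encoder may also send a noiseless public string to both receivers.
\end{corollary}

Thus, black--box use of an ideal hash function cannot give exponential security
in the region opened up by \cite{IKLS22}. The corollary does not exclude weaker
levels of security, like $\exp\{n^{1/10}\}$, and we leave that question open.

For binary inputs, (\ref{rep2}) can be solved explicitly. Identify $P$ with
$u=P(1)$, and let
\begin{equation}
J_Y(u)=-\frac{d^2}{du^2}I_u(X;Y)=\sum_y
\frac{[P_{Y|X}(y|1)-P_{Y|X}(y|0)]^2}{uP_{Y|X}(y|1)+(1-u)P_{Y|X}(y|0)}
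\end{equation}
be the Fisher information of the main channel. Define $J_Z$ in the same way. Then,
\begin{equation}
\label{binary}
\Phi(u)=\int_0^1(\min\{u,s\}-us)\,[J_Y(s)-J_Z(s)]_+\,ds.
\end{equation}
Indeed, the right--hand side vanishes at both endpoints and its second
derivative is $\min\{0,g''\}$, so it is feasible in (\ref{rep2}). Every
feasible $\Psi$ has $\Psi''\le\min\{0,g''\}$ in the sense of distributions. The
difference between $\Psi$ and the right--hand side is then concave and
non--negative at the endpoints, hence non--negative throughout.

\medskip\noindent
{\it Example 1.} Let the main channel be binary symmetric with crossover
probability $0<p<1/2$, and let the wiretap channel erase with probability
$\delta$. Put $\theta=1-2p$ and $\eta=\delta-4p(1-p)$, and let
\begin{equation}
f(v)=\frac{\theta^2}{1-\theta^2v^2}-\frac{1-\delta}{1-v^2},
\end{equation}
so that $J_Y(u)-J_Z(u)=4f(2u-1)$. If $\eta\le0$, then $E(R)=0$. Otherwise, $f$ is
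positive for $|v|<v_0=\sqrt{\eta/(\delta\theta^2)}$. By symmetry and concavity,
$E(R)=\min\{R,\Phi(1/2)\}$, and
\begin{equation}
\Phi(1/2)=\int_0^{v_0}(1-v)f(v)dv,\qquad\mbox{whereas}\qquad
C_s=\max_{0\le s\le 1}\int_0^s(s-v)f(v)dv.
\end{equation}
For $p=0.1$ and $\delta=0.4$, these are about $0.0094$ and $0.0045$,
respectively. As $\eta\downarrow0$, they are of the orders of $\eta^{3/2}$ and
$\eta^2$, so their ratio is unbounded. Note that (\ref{ck}) never exceeds $C_s$.
$\Box$

\section{Proof of Theorem 1}

\subsection{Equivalence of the Two Representations}

Let $P=\sum_u\lambda_uP_u$ be a finite mixture, and let $U_1$ be the index of the
component. Follow $U_1$ by nearly optimal chains for the various $P_u$, one after
the other, where the variables of the chain for $P_u$ are constant unless
$U_1=u$. This gives
\begin{equation}
\Phi(P)\ge\Big[g(P)-\sum_u\lambda_ug(P_u)\Big]_++\sum_u\lambda_u\Phi(P_u).
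\end{equation}
So both $\Phi$ and $\Phi-g$ are concave, and $\Phi$ is feasible in (\ref{rep2}).

Conversely, let $\Psi$ be feasible. Given a chain $U^r$, let $\Pi_k$ be the
posterior of $X$ given $U^k$. These posteriors form a martingale, and the $k$--th
difference in (\ref{rep1}) equals $\bE\{g(\Pi_{k-1})-g(\Pi_k)\}$. By Jensen's
inequality, both this number and zero are at most
$\bE\{\Psi(\Pi_{k-1})-\Psi(\Pi_k)\}$. Summing over $k$ gives
$\Phi(P)\le\Psi(P)$, which proves (\ref{rep2}).

Let $\Phi^*(R)$ denote the supremum in (\ref{main}). Since $\Phi(P)$ and
$I_P(X;Y)$ are bounded and concave, $\Phi^*$ is concave, and hence continuous on
$(0,C)$.

\subsection{The Direct Part}

Fix $P$ with $I_P(X;Y)>R$, and a chain $U^r$. We may assume that $U_r=X$, since
appending $X$ adds a non--negative term. By continuity, we may also assume that
all the probabilities $P(u_k|u^{k-1})$ are dyadic, so they can be sampled from
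fair bits. Let
\begin{equation}
\alpha_k=I(U_k;Y|U^{k-1}),\qquad\beta_k=I(U_k;Z|U^{k-1}),\qquad
R_k=[\alpha_k-\epsilon]_+.
\end{equation}
Since $\sum_k\alpha_k=I_P(X;Y)$, we have $\sum_kR_k>R$ for small $\epsilon>0$.
Choose $\rho_k\in[0,R_k]$ with $\sum_k\rho_k=R$, either all below the
corresponding numbers $[R_k-\beta_k]_+$, or all above them. Then,
\begin{equation}
\label{alloc}
\sum_k\min\{\rho_k,[R_k-\beta_k]_+\}=\min\Big\{R,\sum_k[R_k-\beta_k]_+\Big\}.
\end{equation}

\noindent{\it The code.}
Divide the block into $N=\lfloor n/b\rfloor$ sub--blocks of length
$b=\lceil c\ln n\rceil$, and fill the remaining positions with a fixed symbol.
In every sub--block, layer $k$ has $e^{b\rho_k}$ sub--codes, each of
$e^{b(R_k-\rho_k)}$ codewords, both numbers being rounded up to powers of two.
The message is $W=(W_1,\ldots,W_r)$, where $W_k$ selects a sub--code of layer $k$
in every sub--block. The encoder picks a codeword uniformly within each selected
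sub--code.

A {\it table} for layer $k$ contains an independent sample from
$P(\cdot|u^{k-1})$ for every sub--block, codeword index, position, and value of
$u^{k-1}$. Given the codewords chosen in the earlier layers, the table defines
conditionally i.i.d.\ codebooks. The oracle has one entry for every pair
$(k,w^{k-1})$, which holds an independent table for layer $k$. The encoder uses
the tables
\begin{equation}
\calC_k=G(k,W^{k-1}),\qquad k=1,\ldots,r,
\end{equation}
and transmits the codewords of layer $r$. We call these $r$ entries the {\it true
path}. The tables $\calC_1,\ldots,\calC_r$ are independent of each other and of
$W$. Therefore, in every sub--block, they form an ordinary random superposition
code.

The decoder works layer by layer, with an exhaustive search in each sub--block.
If the earlier layers were decoded correctly, it can read $\calC_k$, and the later
layers act as memoryless noise. Since $R_k<\alpha_k$ (or there is only one
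codeword), the standard random coding bound gives an error probability of at most
$e^{-\zeta b}$ per sub--block, for some $\zeta>0$. With $c>1/\zeta$, we get
$P_e\le rNe^{-\zeta b}\to0$. Both terminals run in polynomial time.

\medskip\noindent{\it The uncertainty in one layer.}
Consider layer $k$ in one sub--block. Let $V$ be the index of the sub--code, $J$
the index of the codeword in the entire layer, and $Z^b$ the wiretap output. Let
$B$ consist of the codeword indices of the earlier layers and the tables of
layers $1,\ldots,k$. Then,
\begin{equation}
I(J;Z^b|B)\le bH(Z|U^{k-1})-bH(Z|U^k)=b\beta_k.
\end{equation}
Split each sub--code into groups of about $e^{b[\beta_k-\epsilon]_+}$ codewords.
Given the group, $J$ can be decoded reliably from $(Z^b,B)$, so by Fano's
inequality,
$H(J|V,Z^b,B)\le b[R_k-\rho_k-\beta_k]_++b\epsilon+o(b)$. It follows that
\begin{equation}
\label{layer}
H(V|Z^b,B)=H(J|Z^b,B)-H(J|V,Z^b,B)\ge b\min\{\rho_k,R_k-\beta_k\}-b\epsilon-o(b).
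\end{equation}
Define $p_k=P(W_k|\bZ,W^{k-1},\calC^k)$. The sub--blocks are independent,
conditioning reduces entropy, and entropy is non--negative. So (\ref{alloc}) and
(\ref{layer}) give
\begin{equation}
\label{sumlayers}
\bE\Big\{-\ln\prod_{k=1}^rp_k\Big\}\ge
n\min\Big\{R,\sum_k[\alpha_k-\beta_k]_+\Big\}-2nr\epsilon-o(n).
\end{equation}
The next lemma shows that a bounded wiretapper pays for all the layers.

\begin{lemma}
Every wiretapper that makes at most $\tau$ queries satisfies
$\bE\{P_c/\prod_kp_k\}\le[r(\tau+1)]^r$.
\end{lemma}

\noindent{\it Proof.}
Modify the wiretapper so that it reads all the entries $(i,w^{i-1})$, $i<k$, before
it reads $(k,w^{k-1})$, reads the whole path of its output before it stops, and
never repeats a query. It now makes at most $\tau'=r(\tau+1)$ queries. Let $G'$ be
obtained from $G$ by redrawing the true path. Then $G'$ is independent of
$(W,\calC^r,\bZ)$. Fix $G'$ and the wiretapper's randomness.

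For every $t=(t_1,\ldots,t_r)$ with $1\le t_1<\cdots<t_r\le\tau'$, run the
wiretapper on $\bZ$, answering query number $t_i$ by $\calC_i$ and all other
queries by $G'$. For $k<r$, let $\psi_{t,k}$ be the $k$--th message component that
is named in query number $t_{k+1}$. Let $\psi_{t,r}$ be the last component of the
output. Undefined values are replaced by a constant. By construction,
$\psi_{t,k}$ is a function of $(\bZ,\calC^k)$ alone.

If the real run succeeds, it reads the true path at some times $t$, and it
coincides with the run just described for that $t$. Hence,
\begin{equation}
\frac{\calI\{\hat W=W\}}{\prod_kp_k}\le\sum_t\prod_{k=1}^r
\frac{\calI\{\psi_{t,k}=W_k\}}{p_k}.
\end{equation}
Given $(\bZ,W^{k-1},\calC^k)$, the first $k-1$ factors are fixed, and the
expectation of the $k$--th one is at most 1. Applying this for $k=r,\ldots,1$, we
see that each product has expectation at most 1. There are at most $(\tau')^r$
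products. $\Box$

\medskip
By Lemma 1 and Jensen's inequality,
$\bE\{-\ln P_c\}\ge\bE\{-\ln\prod_kp_k\}-r\ln[r(\tau+1)]$, and the last term is
$o(n)$. We now use (\ref{sumlayers}), let $\epsilon\to0$, and optimize the chain
and $P$. By the continuity of $\Phi^*$, we obtain $E(R)\ge\min\{R,\Phi^*(R)\}$.

\subsection{The Converse Part}

Fix an arbitrary scheme, with $q\ge1$. Let $\calQ$ be the set of entries read by
the encoder. Let $\Omega$ consist of $W$, $\bX$, the set $\calQ$, and the values of
its entries.

\medskip\noindent{\it A reference process.}
We define a process that {\it opens} entries of $G$ and receives {\it hints}. Its
{\it state} is the list of all openings, with their values, and all hints so far.
The initial state is empty. The process does not involve the channel outputs.

Given a state $s$, the {\it simulated decoder} is the legitimate decoder, with
opened entries answered according to $s$, and all other entries drawn afresh from
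their prior distributions. An {\it item} is either an unopened entry or a message.
Let $\mu_s(a|\by)$ be the probability that the simulated decoder, on input $\by$,
reads the item $a$ (if it is an entry) or outputs it (if it is a message). Let
\begin{equation}
\nu_s(a|\bx)=\sum_{\by}P(\by|\bx)\mu_s(a|\by),\qquad\gamma=\frac{1}{nq}.
\end{equation}
Both $\mu_s(\cdot|\by)$ and $\nu_s(\cdot|\bx)$ sum to at most $q+1$. We call an item
{\it exposed} if $\nu_s(a|\bX)\ge\gamma$.

The process has $r$ rounds and a parameter $K$, both to be chosen later. Entries
are ordered in some fixed way. Round $k$ has two steps.
\begin{enumerate}
\item[(i)] As long as some unopened entry $a$ has
$\Pr\{a\in\calQ|\mbox{current state}\}\ge e^{-K}$, open the first such entry. Let
$S_k$ be the state when no such entry remains.
\item[(ii)] If $\calQ$ contains an unopened entry that is exposed in $S_k$, the hint
$A_k$ is the first such entry. Otherwise, the process {\it ends}, with $A_k=W$ if
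$W$ is exposed, and with $A_k=\perp$ if it is not. In each case, $A_k$ is appended
to the state.
\end{enumerate}
In the rounds after the end, nothing is opened and all hints are $\perp$. The
conditional probabilities in step (i) are defined recursively, and they depend only
on the scheme and the state.

For a fixed $\Omega$, the process is simply an adaptive sequence of queries. Hence,
given $(\Omega,S_k)$, the unopened entries outside $\calQ$ are independent with their
prior distributions, and $\bY$ is independent of them, with distribution
$P(\cdot|\bX)$.

The first step is to show that the legitimate receiver almost knows every hint.

\begin{lemma}
There is a number $L\ge1$, depending only on $n$, $q$ and the alphabets, such that
$H(A_k|\bY,S_k)\le L$ for all $k$. It satisfies $L=o(n)$, and
$L=O(\sqrt n\ln^{3/2}n)$ if $q$ is polynomial in $n$.
\end{lemma}

\noindent{\it Proof.}
Given $S_k=s$, let $\calB_a=\{\by:~\mu_s(a|\by)\ge\gamma/2\}$. Condition also on
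$\Omega$, and suppose that $A_k=a\ne\perp$. Since $a$ is exposed, $\bY\in\calB_a$ with
probability at least $\gamma/2$. Let $d(\bY,\calB_a)$ be the Hamming distance from
$\bY$ to this set. By McDiarmid's inequality \cite{McD89}, it deviates from its mean
by $t$, in a given direction, with probability at most $e^{-2t^2/n}$. The lower tail
shows that the mean is at most $\sqrt{(n/2)\ln(2/\gamma)}$. The upper tail then shows
that, with probability at least $1-1/n$,
\begin{equation}
d(\bY,\calB_a)\le d_0\dfn\sqrt{2n\ln(2nq)}=o(n).
\end{equation}
With this probability, $A_k$ belongs to the list
$\{\perp\}\cup\{a:~d(\bY,\calB_a)\le d_0\}$, which depends only on $(\bY,S_k)$.
Every $\by$ lies in at most $2(q+1)/\gamma$ of the sets $\calB_a$. So, for large $n$,
the size of the list is at most
\begin{equation}
\ell_1=1+\frac{2(q+1)}{\gamma}\,e^{nh(d_0/n)}|\calY|^{d_0}.
\end{equation}
Given $S_k$, the hint can take at most $\ell_2=1+|\calX|^n(q+1)/\gamma$ values,
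because each $\bx$ exposes at most $(q+1)/\gamma$ items. Fano's inequality for lists
proves the claim, with $L=\ln2+\ln\ell_1+\frac1n\ln\ell_2$. $\Box$

\medskip
On the other hand, a hint that names an entry is hard to guess from the state
alone. It must therefore carry much information about $\bY$, and this cannot happen
often.

\begin{lemma}
Let $\calG$ be the event that the process ends with the hint $W$, after at most
$nqe^K$ openings. For $n\ge4$,
\begin{equation}
\label{good}
\Pr\{\calG^c\}\le\frac{n\ln|\calY|}{rK}+\frac LK+2P_e+\frac1n.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Let $\sigma$ be the probability that the process does not end within $r$ rounds. Each
$A_k$ is then an entry with probability at least $\sigma$. By step (i), every entry
$a$ has $\Pr\{A_k=a|S_k\}<e^{-K}$. Thus, $H(A_k|S_k)\ge K\sigma$. Since $S_{k+1}$
determines $(S_k,A_k)$, the chain rule and Lemma 2 give
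\begin{equation}
r(K\sigma-L)\le\sum_{k=1}^rI(A_k;\bY|S_k)\le n\ln|\calY|.
\end{equation}
This accounts for the first two terms of (\ref{good}).

Next, condition on a value of $(\Omega,S_k)$ for which the process ends in round $k$
with $\perp$. The real decoder and the simulated one can be coupled so that they
agree until an unopened entry of $\calQ$ is read. No such entry is exposed, so this
happens with probability at most $q\gamma$. The message is not exposed either.
Therefore, the real decoder is correct with conditional probability at most
$(q+1)\gamma\le1/2$. It follows that the process ends with $\perp$ with probability
at most $2P_e$.

Finally, given the past, each opening finds a new member of $\calQ$ with probability
at least $e^{-K}$. Since $|\calQ|\le q$, the expected total number of openings is at
most $qe^K$. Markov's inequality gives the last term. $\Box$

\medskip\noindent{\it The wiretapper.}
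With probability $1/2$, the wiretapper guesses uniformly at random. Otherwise, it
imitates the reference process. It can carry out step (i), which needs only the
state and the oracle. In step (ii), it draws the hint from the conditional
distribution of $A_k$ given $\bZ$ and $S_k$. If it draws a message, it outputs this
message. It gives up if no message is drawn, if it reaches a configuration of zero
probability, or if it needs more than $nqe^K$ queries.

On the event $\calG$, a wiretapper that draws all the true hints follows the
reference process exactly, and outputs $W$. Consequently,
\begin{equation}
\label{pc}
P_c\ge\frac12\max\Big\{\frac1M,~\calI\{\calG\}\prod_{k=1}^rP(A_k|\bZ,S_k)\Big\},
\end{equation}
and so,
\begin{equation}
\label{loss}
\bE\{-\ln P_c\}\le\ln2+\min\{\ln M,~\Lambda+\Pr\{\calG^c\}\ln M\},\qquad
\Lambda\dfn\sum_{k=1}^rH(A_k|\bZ,S_k).
\end{equation}

\noindent{\it Reduction to a single letter.}
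Let $B_i=(Y^{i-1},Z_{i+1}^n)$. As in \cite{CK78}, replacing the components of $\bZ$ by
those of $\bY$, one at a time, gives
\begin{equation}
\label{tele}
H(A_k|\bZ,S_k)-H(A_k|\bY,S_k)=\sum_{i=1}^n
\big[I(A_k;Y_i|S_k,B_i)-I(A_k;Z_i|S_k,B_i)\big].
\end{equation}
The variable $B_i$ is the same for all $k$. For a fixed $i$, consider the chain
\begin{equation}
(B_i,S_1),~A_1,~S_2,~A_2,~\ldots,~S_r,~A_r.
\end{equation}
The reference process does not involve the channel outputs, so this chain is
independent of $(Y_i,Z_i)$ given $X_i$. It is thus admissible in (\ref{rep1}), and
its even--numbered differences are the $i$--th terms of (\ref{tele}), for
$k=1,\ldots,r$. Their sum is at most $\Phi(P_{X_i})$. By Lemma 2 and the concavity
of $\Phi$,
\begin{equation}
\label{lambda}
\Lambda\le rL+n\Phi(\bar P),\qquad\bar P\dfn\frac1n\sum_{i=1}^nP_{X_i}.
\end{equation}
By Fano's inequality, $nR-o(n)\le I(W;\bY|G)\le I(\bX;\bY)\le nI_{\bar P}(X;Y)$.
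Hence, $\Phi(\bar P)\le\Phi^*(R-o(1))$.

Now choose $r=\lceil\sqrt{n/L}\rceil$ and $K=n^{3/4}L^{1/4}$. Then $rL$ and $K$ are
both $o(n)$, so the wiretapper makes $e^{o(n)}$ queries. The first two terms of
(\ref{good}) are $O((L/n)^{1/4})$, so $\Pr\{\calG^c\}\to0$. By (\ref{loss}),
(\ref{lambda}) and the continuity of $\Phi^*$, we get $E(R)\le\min\{R,\Phi^*(R)\}$.
Theorem 1 is proved. $\Box$

\subsection{Consequences for the Average Probability of Correct Decoding}

For a random variable $\xi\in(0,1]$ and an event $\calE$, Jensen's inequality gives
\begin{equation}
\label{jensen}
\bE\{\xi\,\calI\{\calE\}\}\ge\Pr\{\calE\}\exp\{\bE\{\ln\xi\}/\Pr\{\calE\}\}.
\end{equation}

\noindent{\it Proof of Corollary 1.}
If there is a public string, include it in $\Omega$ and in the initial state, and give
it to the simulated decoder. Lemmas 2 and 3 and eqs.\ (\ref{pc}) and (\ref{lambda})
are unaffected. Take $r=\lceil n^{1/4}\rceil$ and $K=n^{3/4}\ln n$. Then
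$\Pr\{\calG\}\to1$, and since $\Phi\equiv0$, we have
$\Lambda\le rL=O(n^{3/4}\ln^{3/2}n)$. Apply (\ref{jensen}) to the product in
(\ref{pc}), with $\calE=\calG$. $\Box$

\medskip
We can also justify the second interpretation of $E(R)$ in Subsection 2.2. Suppose
that the designer specifies an event $\calE$, not involving the wiretapper's
randomness, with $\Pr\{\calE\}\to1$. By (\ref{jensen}) with $\xi=P_c$, the exponent of
$\Pr\{\hat W=W,~\calE\}$ is at most $E(R)$ for the wiretapper above. For the code of
Subsection 4.2, $-\ln\prod_kp_k$ is a sum of $N$ i.i.d.\ terms with second moments
$O(b^2)$. Let $\calE$ be the event that this sum is within $n\epsilon$ of its mean.
Then $\Pr\{\calE\}\to1$ by Chebyshev's inequality, and Lemma 1 shows that the exponent
$E(R)$ is approached.

\section{The Correct--Decoding Exponent of General Efficient Schemes}

We now remove the oracle. The encoder and the decoder are randomized circuits of
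polynomial size, and the wiretapper is a randomized circuit of size $e^{o(n)}$. The
message has $\lceil nR/\ln2\rceil$ bits. As in Corollary 1, the encoder may also send a
noiseless public string $F$ to both receivers. We use the criterion of \cite{Me14}
itself, with no event discarded:
\begin{equation}
\overline E(R)\dfn\sup_{\rm schemes}~\inf_{\rm wiretappers}~
\liminf_{n\to\infty}\Big[-\frac{\ln\overline{P_c}}{n}\Big].
\end{equation}
For a channel $T$ from $\calZ$ to $\calY$, let $Q_T(y|x)=\sum_zP_{Z|X}(z|x)T(y|z)$, and
define
\begin{equation}
\Delta\dfn\max_P\min_TD(P_{Y|X}\|Q_T|P)=\min_T\max_PD(P_{Y|X}\|Q_T|P).
\end{equation}
The two expressions agree because the objective is linear in $P$ and convex in $T$.
We use the following two unproven assumptions.
\begin{enumerate}
\item[A1.] {\it Sub--exponentially secure indistinguishability obfuscation} (see
\cite{JLS21}). There are $\alpha>0$ and a randomized algorithm $\calO$, running in time
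polynomial in a parameter $\kappa$, which maps each circuit of size at most $\kappa$ to
a circuit for the same function. For large $\kappa$, if two such circuits have the same
size and function, then no circuit of size $2^{\kappa^\alpha}$ distinguishes their images
with advantage above $2^{-\kappa^\alpha}$.
\item[A2.] {\it The strong exponential time hypothesis} \cite{IP01}, in its non--uniform
version for circuits. For every $\epsilon>0$, there is a constant $a$ such that, for all
large $k$, no circuit of size $2^{(1-\epsilon)k}$ decides the satisfiability of
$k$--input circuits of size $k^a$.
\end{enumerate}

\begin{theorem}
For every pair of channels and every $R>0$, $\overline E(R)\le\min\{R,\Delta\}$.
Under A1 and A2,
\begin{equation}
\overline E(R)=\min\{R,\Delta\}.
\end{equation}
\end{theorem}

So, under A1 and A2, full security in the sense of \cite{Me03} is approached exactly for
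$R\le\Delta$. Also, $\Delta>0$ exactly when the main channel is not a degraded version of
the wiretap channel, which is the condition of \cite{IKLS22}. In Example 1, with
$\delta>2p$, $\Delta$ is the binary divergence between $p$ and $\delta/2$. For $p=0.1$
and $\delta=0.3$, it is about $0.0109$, whereas by Corollary 1, every efficient
random--oracle scheme has exponent zero against a query--bounded wiretapper, with the
same public channel.

Placing a list decoder inside an obfuscated circuit is an idea of \cite{IJLSZ23}, and
combining obfuscation with worst--case hardness is an idea of \cite{KMNPRY14}. To lose
nothing in the exponent, we embed the hard instance by a random tree code.

\medskip\noindent{\it Proof.}
For the upper bound, blind guessing gives the exponent $R$. Alternatively, choose $T$
with positive dyadic entries and $\max_PD(P_{Y|X}\|Q_T|P)\le\Delta+\epsilon$. The
wiretapper passes $\bZ$ through $T$ and runs the legitimate decoder on the result. The
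divergence between the distribution of $(W,\bX,F,\bY)$ and its imitation is at most
$n(\Delta+\epsilon)$. By data processing,
$(1-P_e)\ln(1/\overline{P_c})\le n(\Delta+\epsilon)+\ln2$.

\medskip\noindent{\it The scheme.}
For the lower bound, let $0<\epsilon<\Delta$. Fix a maximizing $P$ and a minimizing $T$
for it. Let $\lambda(x,y)=P_{Y|X}(y|x)/Q_T(y|x)$ if $P(x)P_{Y|X}(y|x)>0$, and
$\lambda(x,y)=0$ otherwise. The derivative of the objective at $T$, in the direction of
any deterministic channel, is non--negative. This means that
\begin{equation}
\label{kkt}
\sum_z\max_y\sum_xP(x)P_{Z|X}(z|x)\lambda(x,y)\le1.
\end{equation}
Use $N$ sub--blocks of length $b=\lceil c\ln n\rceil$, as before, and index them by $j$.
Say that $(\bx_j,\by_j)$ {\it passes} if the product of $\lambda$ over its $b$ positions is
at least $e^{b(\Delta-\epsilon)}$. The encoder draws $\bX$ i.i.d.\ by $P$, independently of
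$W$, and transmits it. The public string $F$ is the obfuscation of the circuit that, on
input $\by$, outputs $W$ if all $N$ pairs $(\bX_j,\by_j)$ pass, and $\perp$ otherwise. This
circuit and all the circuits obfuscated below are padded to a common polynomial size. The
parameter $\kappa$ is a polynomial that exceeds this size and has $\kappa^\alpha\ge n^2$.
The decoder evaluates $F$ on $\bY$. Since $\bE\ln\lambda(X,Y)=\Delta$, Hoeffding's
inequality gives $P_e\to0$ for large enough $c$.

Let $\pi(\bz_j)=\max_{\by_j}\Pr\{(\bX_j,\by_j)~\mbox{passes}|\bZ_j=\bz_j\}$. By Markov's
inequality and (\ref{kkt}), $\bE\pi(\bZ_j)\le e^{-b(\Delta-\epsilon)}$. Let $k_j$ be the
largest non--negative integer with
\begin{equation}
2^{k_j}[\pi(\bz_j)+e^{-b\Delta}]\le1/8,
\end{equation}
or zero if there is none, and let $k=\sum_jk_j$. Then $2^{k_j}$ is at most polynomial in
$n$, $2^k\le e^{n\Delta}$, and $2^{-k_j}\le16[\pi(\bz_j)+e^{-b\Delta}]$. Therefore,
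\begin{equation}
\label{kbound}
\bE\,2^{-k}\le\big(32e^{-b(\Delta-\epsilon)}\big)^N=e^{-n(\Delta-\epsilon)+o(n)}.
\end{equation}

\noindent{\it The embedding.}
Fix a wiretapper and a vector $\bz$, and let $p(\bz)=\Pr\{\hat W=W|\bZ=\bz\}$. Write
$v\in\{0,1\}^k$ as $(v_1,\ldots,v_N)$, where $v_j$ has $k_j$ bits. Draw independent random
functions $f_1,\ldots,f_N$, where $f_j$ maps prefixes $v^j$ into $\calX^b$, as follows.
Evaluate a uniformly random polynomial of degree at most $\ell=n^2$ over ${\rm GF}(2^{n^3})$
at $v^j$, and apply a stored inverse distribution function of the posterior
$P(\bx_j|\bz_j)$. The values of $f_j$ are $(\ell+1)$--wise independent, and each is within
$|\calX|^b2^{-n^3}$ of this posterior in total variation.

Let $\varphi$ be a $k$--input circuit of size at most $k^a+O(k^2)$, with $a$ as in A2, and
let $w$ be a uniformly drawn message. Define a circuit $\Gamma$ as follows. On input $\by$,
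it computes, for $j=1,\ldots,N$, all the prefixes $v^j$ such that $(f_i(v^i),\by_i)$ passes
for every $i\le j$. If more than $\ell$ prefixes survive at some level, it outputs $\perp$.
At the end, it outputs $w$ if some survivor satisfies $\varphi$, and $\perp$ otherwise. The
size of $\Gamma$ is polynomial.

For a fixed $\by$, a first overflow can occur only at a level with $k_j>0$. At that level,
there are at most $\ell2^{k_j}$ candidates. They do not depend on $f_j$, and each passes
with probability at most $2^{-k_j}/8$. So the probability of an overflow there is at most
\begin{equation}
\binom{\ell2^{k_j}}{\ell+1}\Big(\frac{2^{-k_j}}8\Big)^{\ell+1}\le\Big(\frac e8\Big)^{\ell+1}.
\end{equation}
By the union bound over $j$ and $\by$, no input causes an overflow, except with probability
$2^{-n^2}$.

Run the wiretapper on $(\bz,\calO(\Gamma))$. Suppose that $\varphi$ has exactly one solution
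$v$. In the absence of overflows, $\Gamma$ computes the same function as the encoder's
circuit for $\bx_j=f_j(v^j)$, and this $\bx$ is distributed by the posterior, up to the
rounding error. By A1, the wiretapper outputs $w$ with probability at least
$p(\bz)-3\cdot2^{-n^2}$. If $\varphi$ has no solution, then $\Gamma$ is identically $\perp$,
and by A1, this probability is at most $1/M+2^{-n^2}$.

Thus, if $p(\bz)\ge4/M$, then $O(1/p(\bz))$ independent trials distinguish the two cases.
The Valiant--Vazirani reduction \cite{VV86} adds random parity constraints to a $k$--input
circuit, so that a satisfiable circuit is left with exactly one solution with probability
$\Omega(1/k)$. Apply it, repeat polynomially many times, and fix a value of the randomness
that is correct on all inputs. We get a circuit of size $e^{o(n)}/p(\bz)$ that decides the
satisfiability of $k$--input circuits of size $k^a$. If $k\ge\epsilon n$, then A2 forces
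$p(\bz)\le e^{o(n)}2^{-(1-\epsilon)k}$. If $k<\epsilon n$, then trivially
$p(\bz)\le2^{\epsilon n-k}$. In all cases, uniformly in $\bz$,
\begin{equation}
p(\bz)\le\frac4M+e^{n\epsilon(1+\Delta)+o(n)}\,2^{-k}.
\end{equation}
Averaging over $\bz$ by (\ref{kbound}), and letting $\epsilon\to0$, we obtain
$\overline E(R)\ge\min\{R,\Delta\}$. $\Box$

\end{document}
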